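# Which signals admit adaptive confidence balls? A sharp criterion for sparse normal means

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the normal means model, a confidence ball of oracle size cannot cover every parameter. Belitser and Nurushev asked for the largest set on which it can, and gave a sufficient condition, the excessive bias restriction. We give a condition that is necessary and sufficient up to an arbitrarily small change in the noise level. It determines the exact critical noise level of every permutation-invariant class, and one confidence ball attains all these levels. The criterion reveals a new phase transition. For $n^{1-\beta}$ signals of size at least $\sqrt{2\rho\log n}$, the critical $\rho$ is asymptotic to $\frac4\pi(\beta-\frac12)$ as $\beta\downarrow\frac12$, whereas the excessive bias restriction needs $\rho>\beta$.

## 1. The problem and previous results

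We observe $X\sim N(\theta,\sigma^2I_n)$, with $\sigma$ fixed and known. Up to constants, the oracle rate of Belitser and Nurushev [1] is
$$r^2(\theta)=1+\min_{I\subseteq[n]}\Big\{\sum_{i\notin I}\theta_i^2+|I|\log\frac{en}{|I|}\Big\}.$$
A *class* $\Theta$ is a sequence of permutation-invariant sets $\Theta_n\subseteq\mathbb R^n$. Call it *feasible at $\sigma$* if, for every $\alpha>0$, there are a constant $M$ and possibly randomized balls with centre $\hat\theta$ and radius $\hat R$ such that, for large $n$,
$$\sup_{\theta\in\Theta_n}P_\theta(\|\hat\theta-\theta\|>\hat R)\le\alpha,\qquad \sup_{\theta\in\mathbb R^n}P_\theta(\hat R^2>Mr^2(\theta))\le\alpha. \tag{1}$$
The whole space is not feasible, by Li's $n^{1/4}$ lower bound [5]. Finding the largest feasible class is the problem posed in [1, 2].

The best previous results are the following.

* **Sufficiency.** Classes satisfying the excessive bias restriction (EBR) are feasible [1]. Versions of EBR give coverage for horseshoe [3] and spike-and-slab [4] credible sets. All require a constant fraction of $r^2(\theta)$ to come from $k$ coordinates exceeding $\sigma\sqrt{2\log(n/k)}$, for some $k$.
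* **Necessity.** Castillo and Szabó [4] rule out three particular relaxations of EBR. Minimax separation rates between sparsity classes are known up to constants [6, 7]. These results concern least favourable configurations and do not decide whether a given signal can be covered.
* **Related sharp thresholds.** The signal detection boundary is due to Ingster and to Donoho and Jin [8]. The proportion of signals can be estimated above that boundary in two-point mixtures [10], which improves on [9].

## 2. New results

Let $\phi_\sigma$ be the $N(0,\sigma^2)$ density, $\phi=\phi_1$, and $H(f,g)=\|\sqrt f-\sqrt g\|_{L^2(\mathbb R)}$. For a finite positive measure $\nu$ on $\mathbb R$, put
$$\lambda=\sqrt{\log n},\qquad \psi(t)=\min(t^2,\lambda^2),\qquad S(\nu)=1+\int\psi\,d\nu .$$
Write $\mu_\theta=\sum_i\delta_{\theta_i}$, $S(\theta)=S(\mu_\theta)$ and $N_\sigma(\theta)=\#\{i:|\theta_i|>\sqrt2\sigma\lambda\}$. Define
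$$D_{\sigma,A}(\theta)=\lambda^2N_\sigma(\theta)+\inf\{S(\nu):H(\mu_\theta*\phi_\sigma,\nu*\phi_\sigma)\le A\},\qquad \Delta_{\sigma,A}(\theta)=\frac{S(\theta)}{D_{\sigma,A}(\theta)}.$$
The first term of $D$ counts the individually visible coordinates. The second is a convex program that finds the sparsest explanation of the expected histogram of the data. Finally, with $\sup\emptyset=0$, let
$$\sigma^*(\Theta)=\sup\Big\{\sigma:\ \limsup_n\sup_{\theta\in\Theta_n}\Delta_{\sigma,A}(\theta)<\infty\ \text{ for every }A\Big\}.$$

**Theorem 1.** *Every class $\Theta$ is feasible at all $\sigma<\sigma^*(\Theta)$ and at no $\sigma>\sigma^*(\Theta)$. In the first case (1) is attained by the ball $(\hat\theta,\hat R_M)$ of Section 4, which depends on $\Theta$ only through the inflation constant $M$.*

Thus one procedure covers every class that any procedure, even one tailored to the class, can cover at a slightly higher noise level. Theorem 1 follows immediately from the next result, which identifies $\Delta$ as the inflation needed at each individual $\theta$.

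**Theorem 2.**

*(a) Fix $\tau>\sigma$ and $\alpha>0$. There are $A,c,C>0$ such that, for large $n$, all $\theta$ and all $M\ge1$,*
$$P_\theta(\hat R_M^2>CMr^2(\theta))\le\alpha .$$
*Moreover, $P_\theta(\|\hat\theta-\theta\|>\hat R_M)\le\alpha$ whenever $C\Delta_{\tau,A}(\theta)\le\min(M,n^c)$.*

*(b) Fix $\tau<\sigma$ and $A>0$. There are $\alpha,c>0$ such that the following holds for large $n$ and all $\theta$. If any ball satisfies (1) with $M\ge1$, where $\Theta_n$ is the set of permutations of $\theta$, then*
$$M\ge c\min\{\Delta_{\tau,A}(\theta),n^c\}.$$

For explicit consequences, take $\sigma=1$, $\frac12<\beta<1$, $k=\lfloor n^{1-\beta}\rfloor$ and $a=\sqrt{2\rho\log n}$. Consider vectors with exactly $k$ nonzero coordinates. In the *flat class* these have modulus $a$. In the *beta-min class* they have modulus at least $a$.

**Theorem 3.** *Each of these classes has a critical value of $\rho$, above which it is feasible and below which it is not. For the flat class it is the detection boundary*
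$$\rho_{\rm det}=\begin{cases}\beta-\frac12,&\beta\le\frac34,\\ (1-\sqrt{1-\beta})^2,&\beta>\frac34.\end{cases}$$
*With $\rho_0=\frac4\pi(\beta-\frac12)$, the critical value for the beta-min class satisfies*
$$\rho_0\le\rho_{\min}\le\min\Big\{\rho_0+\frac{\rho_0^2}{2(1-\beta)},\ 2\beta-1\Big\}.$$

At $\beta=0.6$, EBR needs $\rho>0.6$, while $\rho_{\rm det}=0.1$ and $0.127<\rho_{\min}<0.148$. The proof also shows that a coverable signal can become uncoverable when a vanishing fraction of its nonzero coordinates is made *larger*.

**Scope.** Unlike [1], we treat only Gaussian noise. We make no claim at $\sigma=\sigma^*$.

**Conventions.** Throughout, $n$ is large and $Z$ is standard normal, with survival function $\bar\Phi$. The constants $c,C$ and those in $\lesssim$ depend only on fixed parameters, never on $n,\theta,\nu,M$. They may change from line to line, so $n^{-c}$ absorbs powers of $\lambda$. We also use the metric
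$$H_*^2(f,g)=\int\frac{(\sqrt f-\sqrt g)^2}{1+x^2}\,dx\le H^2(f,g).$$
Rescaling the real line by a fixed factor preserves $H$ and changes $S$, $r$ and $H_*$ by bounded factors. We may therefore normalize any one noise level to 1.

## 3. Two lemmas

**Lemma 1.** *If $U_1,\dots,U_n$ are independent and $\hat f=\sum_i\phi_h(\cdot-U_i)$, then $E H_*^2(\hat f,E\hat f)\le2/h$.*

*Proof.* Pointwise, $E\big(\sqrt{\hat f}-\sqrt{E\hat f}\big)^2\le\operatorname{Var}\hat f/E\hat f\le\phi_h(0)$. Integrating gives the bound $\pi\phi_h(0)\le2/h$. ∎

The next lemma shows that a little extra noise turns weak closeness of two mixtures into strong closeness, once their large coordinates are set aside.

**Lemma 2.** *Fix $s>1$ and $A>0$. Let $\mu=\mu_\theta$ and $S=S(\theta)$. Suppose $\nu$ has mass at most $2n$ and $H_*(\mu*\phi,\nu*\phi)\le A$. Put $B=S(\nu)+\lambda^2N_1(\theta)$.*

*(i) If $S>n^{3/4}$, then $S\lesssim B$.*

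*(ii) If $S\le n^{3/4}$, put $\gamma=(s-1)/5$, $h=\sqrt{s^2-1}$, $T_j=(1+j\gamma)\sqrt{2\log(n/S)}$, and*
$$w(t)=P(|t+(s/h)Z|\le T_2),\qquad q=(w\mu)*\phi_s,\qquad q'=(w\nu)*\phi_s .$$
*Then*
$$\int(1-w)\psi\,d\mu\lesssim B+n^{-c}S, \tag{2}$$
$$d(y):=\big(\sqrt{q(y)}-\sqrt{q'(y)}\big)^2\lesssim e^{-cy^2}\qquad(y\in\mathbb R). \tag{3}$$

*(iii) In both cases, $D_{s,A'}(\theta)\lesssim B+n^{-c}S$ for a constant $A'$.*

*Proof.* Let $\eta=\sqrt{\nu*\phi}-\sqrt{\mu*\phi}$, so that $\int\eta^2/(1+x^2)\le A^2$.

(i) Let $g(x)=(x^2-1)1\{|x|\le4\lambda\}$ and $G=g*\phi$. Then $|G|\le16\lambda^2$ everywhere, and $G(t)=t^2+O(1/n)$ for $|t|\le2\lambda$. Hence
$$\int G\,d\mu\ge S-C\lambda^2N_1(\theta)-C,\qquad \int G\,d\nu\lesssim S(\nu).$$
Cauchy–Schwarz gives $|\int G\,d(\mu-\nu)|\lesssim\lambda^3\sqrt n=o(S)$, which proves (i).

(ii) The $T_j$ and their differences are of order $\lambda$. Call $|y|\le T_4$ the *inner zone* and its complement the *outer zone*. At least $n/2$ coordinates have $\theta_i^2\le2n^{-1/4}$, and $1+4\gamma<s$. Therefore
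$$q(y)\gtrsim n\phi_s(y)\ \text{ for }|y|\lesssim\lambda,\qquad n\phi_s(y)\gtrsim n^cS\ \text{ in the inner zone}. \tag{4}$$

*Proof of (2).* On $[-T_1,T_1]$ we have $1-w\lesssim n^{-c}$. It remains to bound $\lambda^2\#\{i:T_1<|\theta_i|\le\sqrt2\lambda\}$. This count is zero unless $T_1<\sqrt2\lambda$, in which case $S\ge n^c$. With $J=\{T_1\le|x|\le2\lambda\}$, the count is at most a constant times
$$\int_J\mu*\phi\lesssim\int_J\nu*\phi+\lambda^2\lesssim \frac{S(\nu)}{\lambda^2}+n(S/n)^{1+\gamma}+\lambda^2 .$$
The last step splits $\nu$ at $|t|=\gamma T_0/2$. Multiplying by $\lambda^2$ proves (2).

*Proof of (3).* Define
$$K(x,y)=\phi_h(y-x)\,1\{|x-(y-x)/h^2|\le T_2\}.$$
If $U\sim N(t,1)$ is independent of $Z$, then $U+hZ$ and $U-Z/h$ are independent, with variances $s^2$ and $s^2/h^2$. Thus $\int K(x,y)\phi(x-t)\,dx=w(t)\phi_s(y-t)$, and $K$ maps $\mu*\phi$ and $\nu*\phi$ to $q$ and $q'$.

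Where $K\ne0$, we have $|x|\le T_2+|y-x|/h^2$ and $|y-x|\ge c(|y|-T_2)$. Hence
$$(1+x^2)K(x,y)\lesssim\lambda^2e^{-c(|y|-T_2)_+^2}. \tag{5}$$
The triangle inequality in $L^2(K(x,y)dx)$ gives $d(y)\le\int K(x,y)\eta^2(x)\,dx$. Together with (5), this proves (3) in the outer zone.

In the inner zone use $|q-q'|\le\int K\,(2|\eta|\sqrt{\mu*\phi}+\eta^2)\,dx$. By Cauchy–Schwarz and (5),
$$(q-q')^2(y)\lesssim\lambda^4+\sum_iI(y,\theta_i),\qquad I(y,t)=\int(1+x^2)K^2(x,y)\phi(x-t)\,dx.$$
We always have $I\lesssim\lambda^2$, and at most $S$ coordinates have $|\theta_i|>1$. For $|t|\le1$,
$$I(y,t)\lesssim(1+y^2)\phi_{\sqrt{1+h^2/2}}(y-t)\lesssim e^{-cy^2}\phi_s(y).$$
By (4), $d\le(q-q')^2/q\lesssim e^{-cy^2}+n^{-c}$. This gives (3), because $|y|\lesssim\lambda$.

(iii) In case (i), $D_{s,A'}\lesssim S\lesssim B$. In case (ii), use the measure $(1-w)\mu+w\nu$ in the definition of $D$. It is admissible by (3), since adding a common density to $q$ and $q'$ decreases $H$. Its cost is bounded by (2). ∎

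## 4. The confidence ball: proof of Theorem 2(a)

We use one known result: [1, Theorems 1 and 4], with the Gaussian sample duplication described there. It provides $\hat\theta$ and $\tilde R$ such that, for every $\theta$, with probability at least $1-\alpha/4$,
$$\|\hat\theta-\theta\|\le\min\{\tilde R,Cr(\theta)\},\qquad \tilde R^2\le C(r^2(\theta)+\sqrt n). \tag{6}$$

For $j\ge1$ put $h_j=\sigma/j$, $\sigma_j^2=\sigma^2+h_j^2$ and $\hat f_j=\sum_i\phi_{h_j}(\cdot-X_i)$. Let $\mathcal N$ be the convex set of measures $\nu$ of mass $n$ with
$$H_*^2(\hat f_j,\nu*\phi_{\sigma_j})\le 2^{j+3}/(\alpha h_j)\quad\text{for all }j.$$
Our ball has centre $\hat\theta$ and radius $\hat R_M$, where
$$\hat D=\lambda^2N_\sigma(X)+\inf_{\nu\in\mathcal N}S(\nu),\qquad \hat R_M^2=\min\{M\hat D,\tilde R^2\}.$$
Minimizing a functional over a confidence set follows Donoho [11]; see also [12]. By Lemma 1 and Markov's inequality, $\mu_\theta\in\mathcal N$ with probability at least $1-\alpha/4$.

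The definition of $r$ gives
$$r^2(\theta)\le2S(\theta),\qquad S(\theta)\le2r^2(\theta)\ \text{ if }r^2(\theta)\le\sqrt n. \tag{7}$$
For the first bound take $I=\{i:|\theta_i|>\lambda\}$. For the second, the optimal $I$ has $|I|\le\sqrt n$, so $\log(en/|I|)\ge\lambda^2/2$.

**Size.** The probability that $|X_i|>\sqrt2\sigma\lambda$ is

* $O(1/(n\lambda))$ if $|\theta_i|\le1/\lambda$;
* $O(n^{-c})=O(\psi(\theta_i)/\lambda^2)$ if $1/\lambda<|\theta_i|\le\sigma\lambda$;
* trivially $O(\psi(\theta_i)/\lambda^2)$ otherwise.

So the first group contributes nothing to $N_\sigma(X)$ with probability $1-o(1)$. Applying Markov's inequality to the other two groups gives $\hat D\lesssim S(\theta)$ with probability at least $1-\alpha/2-o(1)$. The size bound follows from (7) if $r^2\le\sqrt n$, and from (6) otherwise.

**Coverage.** Fix $j$ with $\sigma_j<\tau$. Each coordinate counted by $N_{\sigma_j}(\theta)$ is counted by $N_\sigma(X)$ with probability $1-o(1)$. By Markov's inequality, $N_\sigma(X)\ge N_{\sigma_j}(\theta)/2$ with probability $1-o(1)$.

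If $\mu_\theta\in\mathcal N$, then every $\nu\in\mathcal N$ satisfies $H_*(\mu_\theta*\phi_{\sigma_j},\nu*\phi_{\sigma_j})\lesssim1$. Lemma 2(iii), rescaled and with $s=\tau/\sigma_j$, then gives a constant $A$ with
$$S(\theta)/\Delta_{\tau,A}(\theta)=D_{\tau,A}(\theta)\lesssim\hat D+n^{-c}S(\theta).$$
If $C\Delta_{\tau,A}(\theta)\le n^c$ with $C$ large, the last term can be absorbed on the left. Then $r^2(\theta)\lesssim\Delta_{\tau,A}(\theta)\hat D$, and (6) gives coverage for $M\ge C\Delta_{\tau,A}(\theta)$. ∎

## 5. The lower bound

Hellinger distance controls i.i.d. mixtures, but permutations of a fixed $\theta$ carry more information. For instance, the size of an isolated cluster of coordinates is observed exactly. We handle this by coupling sorted samples.

**Proposition 3.** *Fix $\sigma_0>s>1$ and assume the hypotheses of Lemma 2, with $B\le S\le n^{3/4}$. There is a constant $\alpha_0>0$ with the following property at noise level $\sigma_0$. If a test rejects with probability at least $1/2$ at every permutation of $\theta$, then it rejects with probability at least $\alpha_0$ at some $\theta'$ with $S(\theta')\lesssim B+n^{-c}S$.*

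*Proof.* We keep the notation of Lemma 2 and put $p=\mu*\phi_s\ge q$. By (3) and (4), $q\asymp q'\gtrsim n^c$ in the inner zone. In the outer zone, $d$ has supremum and integral $O(n^{-c})$. Thus, everywhere,
$$q\lesssim q'+d\,1_{\rm outer},\qquad q'\lesssim p+n^{-c}. \tag{8}$$

**Step 1: a random alternative.** Let $\pi(dt\mid y)=\phi_s(y-t)w(t)\nu(dt)/q'(y)$. Independently for each $i$, mark $i$ with probability $w(\theta_i)$. If $i$ is unmarked, set $\theta_i'=\theta_i$. If it is marked, draw $\xi_i\sim N(\theta_i,s^2)$ and then $\theta_i'\sim\pi(\cdot\mid\xi_i)$.

The marked $\xi_i$ have intensity $q$. By (8), the intensity of the marked $\theta'_i$ is at most $Cw\nu$ plus a measure of mass $O(n^{-c})$. With (2), this gives
$$ES(\theta')\lesssim B+n^{-c}S\lesssim S. \tag{9}$$

Take a new standard normal vector $Z$ and put $Y=\theta+sZ$, $Y'=\theta'+sZ$. Let $L$ be a large multiple of $\lambda$, so that $w(t)\le n^{-2}$ for $|t|>L/2$. With probability $1-o(1)$, all marked $Y_i$ and $Y_i'$ lie in $[-L,L]$. Call this event $\mathcal E$. We will show that the sorted vectors satisfy
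$$E\big[\|Y^\uparrow-Y'^\uparrow\|^2;\mathcal E\big]\lesssim1. \tag{10}$$

**Step 2: differences of counts.** For $|x|\le L$ let
$$V(x)=\sum_i\big(1\{Y_i>x\}-1\{Y_i'>x\}\big),\qquad \ell(x)=p(x)/\lambda .$$
The summands are independent and take values in $\{0,\pm1\}$. Let $m(x)=EV(x)$, and let $v(x)$ be the expected number of nonzero summands. Put
$$F_x(t)=\bar\Phi\Big(\frac{x-t}s\Big),\qquad \Gamma_x=F_x(1-F_x),\qquad \kappa_x(y)=1\{y>x\}-\int F_x(t)\,\pi(dt\mid y).$$
Mills' inequality gives $\Gamma_x(t)\lesssim\phi_s(x-t)/(1+|x-t|)$.

*The mean.* We have $m=\int q\kappa_x$ and $\int q'\kappa_x=0$. Also $|q-q'|\lesssim\sqrt{dq'}+d\,1_{\rm outer}$. By (3), Cauchy–Schwarz and Jensen,
$$m^2\lesssim n^{-c}+\int E\big[e^{-c\xi^2}(1\{\xi>x\}-F_x(t))^2\big]\,w(t)\nu(dt),\qquad \xi\sim N(t,s^2).$$
The expectation equals
$$\Gamma_x(t)\Big\{(1-F_x(t))\,E[e^{-c\xi^2}\mid\xi>x]+F_x(t)\,E[e^{-c\xi^2}\mid\xi\le x]\Big\}.$$
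The term in braces is $O(e^{-cx^2})$, with a smaller $c$. To see this, take $x\ge0$ by symmetry. The bound on the first summand is immediate. For the second, if $t\le x/2$ then $F_x(t)\le e^{-cx^2}$. If $t>x/2$, then $P(\xi\le x/4\mid\xi\le x)$, which decreases in $t$, is at most $2e^{-cx^2}$.

Since $\int\Gamma_xw\,d\nu\lesssim q'(x)$, (8) now yields
$$m(x)^2\lesssim e^{-cx^2}(p(x)+1). \tag{11}$$

*Inner zone.* We have $v(x)=\sum_iE|F_x(\theta_i)-F_x(\theta_i')|$. A term with $|\theta_i|,|\theta_i'|\le1/\lambda$ is $O(\phi_s(x)/\lambda)$. By (9), the expected number of other terms is $O(\lambda^2S)$. So (4) gives $v\lesssim\ell$.

*Outer zone.* For marked $i$, insert $1\{\xi_i>x\}$ between $F_x(\theta_i)$ and $F_x(\theta'_i)$. Using (8) and $\int q'|\kappa_x|=2\int\Gamma_xw\,d\nu$, we get
$$v(x)\le2\int\Gamma_xw\,d\mu+\int q|\kappa_x|\lesssim\int\Gamma_xw\,d(\mu+\nu)+n^{-c}.$$
For $|t|>T_3$ we have $w(t)\lesssim n^{-c}$. Also $\nu*\phi_s\le2p+2\phi_h*\eta^2\lesssim p+\lambda^2$ on $[-L,L]$. For $|t|\le T_3$ we have $|x-t|\gtrsim\lambda$. Therefore
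$$v\lesssim b+n^{-c}(\ell+1),\qquad b(x):=\frac1\lambda\int_{|t|\le T_3}\phi_s(x-t)\,w\,d(\mu+\nu)\lesssim\ell+n^{-c}. \tag{12}$$
On each half of the outer zone, $\log b$ decreases in $|x|$ at rate at least $c\lambda$. Hence
$$\int_{\rm outer}\min(b,1/b)\,dx\lesssim1/\lambda. \tag{13}$$

**Step 3: proof of (10).** Let $R_j(x)$ be the larger of the distances from $x$ to the $j$th nearest $Y_i$ on its left and on its right. Set $R_j=\infty$ if either point is missing, and $R_0=0$.

For each rank $i$, $(Y_i^\uparrow-Y_i'^\uparrow)^2$ is the integral of $2|Y_i^\uparrow-x|$ over the $x$ between these two values. Almost every $x$ lies between exactly $|V(x)|$ such pairs. Their $Y$-entries are the $|V(x)|$ points nearest to $x$ on one side. On $\mathcal E$, unequal pairs lie in $[-L,L]$. So the left side of (10) is at most $2\int_{-L}^LQ(x)\,dx$, where
$$Q(x)=E\big[|V|\min(R_{|V|},2L)\big].$$
We always have $Q\lesssim\lambda v$. We now give a second bound, valid when $\ell(x)\ge1$.

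On $[-L-1,L+1]$ we have $|(\log p)'|\lesssim\lambda$. Indeed, $p\ge n^{-C}$ there by (4), so coordinates farther away than a large multiple of $\lambda$ contribute negligibly to $p'/p$. Thus an interval of length $u\le1/\lambda$ adjacent to $x$ contains at least $2c_0p(x)u$ of the $Y_i$ in expectation. Chernoff's bound gives
$$P(R_j>u)\le2e^{-c_0pu/4}\qquad(j\le c_0pu,\ u\le1/\lambda).$$
Let $U=\max_{j\ge1}\min(R_j,1/\lambda)/j$. For $t\ge1/c_0$ we get $P(U>t/p)\le2\sum_{j\ge1}e^{-c_0jt/4}$, so $\|U\|_2\lesssim1/p$.

There are three cases.

* If $R_{|V|}\le1/\lambda$, then $|V|R_{|V|}\le V^2U$.
* If $|V|>c_0\ell$, then $|V|\lesssim V^4/\ell^3$.
* The remaining case has $|V|\le c_0\ell$ and probability at most $2e^{-c_0\ell/4}$.

Hence
$$Q\lesssim\|V\|_4^2/p+\lambda\|V\|_4^4/\ell^3+\lambda\ell e^{-c_0\ell/4}.$$
Independence gives $EV^4\lesssim m^4+v^2+v$. By Step 2, $\|V\|_4^2\lesssim\ell(1+\lambda e^{-cx^2})$, so
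$$Q\lesssim e^{-cx^2}+1/\lambda+(\lambda/\ell)(1+\lambda e^{-cx^2})^2 .$$
In the inner zone $\ell\gtrsim n^c$, so this integrates to $O(1)$. In the outer zone $\lambda e^{-cx^2}\lesssim1$. There the two bounds on $Q$ and (12) give, for all values of $\ell$,
$$Q\lesssim e^{-cx^2}+1/\lambda+\lambda\min(v,1/\ell)\lesssim e^{-cx^2}+1/\lambda+\lambda\min(b,1/b).$$
By (13) this also integrates to $O(1)$ over $|x|\le L$. This proves (10).

**Step 4: testing.** Average the test over permutations of its input. Let $f(y)$ be its rejection probability on data $N(y,(\sigma_0^2-s^2)I)$. Then $f$ is symmetric and $Ef(Y)\ge1/2$. Cauchy–Schwarz for Gaussian likelihood ratios gives
$$f(y)^2\le f(y')\exp\{\|y^\uparrow-y'^\uparrow\|^2/(\sigma_0^2-s^2)\}.$$
By (9) and (10), there is an event $\mathcal G$ of probability at least $3/4$ on which $\|Y^\uparrow-Y'^\uparrow\|\lesssim1$ and $S(\theta')\lesssim B+n^{-c}S$. Since $E[f(Y);\mathcal G]\ge1/4$, we get $E[f(Y');\mathcal G]\ge\alpha_0$ for a constant $\alpha_0>0$. Some permutation of some realization of $\theta'$ therefore has the required properties. ∎

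### Proof of Theorem 2(b)

Normalize $\tau=1$, choose $1<s<\sigma_0<\sigma$, and take $\alpha=\min(\alpha_0,1)/3$. Suppose a ball satisfies (1) although $\min\{\Delta_{1,A}(\theta),n^c\}>C_1M$. Here $c$ comes from Proposition 3 and $C_1$ is a large constant.

Choose $\nu$ in the definition of $D_{1,A}(\theta)$ with $B\le2D_{1,A}(\theta)\le2S/(C_1M)$. Its mass is at most $(\sqrt n+A)^2\le2n$. For large $C_1$ we have $B\le S$ and $S\ge C_1/2$, and Lemma 2(i) forces $S\le n^{3/4}$. So Proposition 3 applies.

We turn the ball into a test. Given data $X$ at noise level $\sigma_0$, put $\delta=\sqrt{\sigma^2-\sigma_0^2}$ and form
$$X'=X+\delta Z,\qquad X''=X-(\sigma_0^2/\delta)Z.$$
These samples are independent, and $X'$ has noise level $\sigma$. Compute $(\hat\theta,\hat R)$ from $X'$. Write $[\cdot]$ for coordinatewise clipping to $[-\lambda,\lambda]$, and set
$$u=[\hat\theta]/\|[\hat\theta]\|,\qquad W=\langle u,[X'']\rangle,\qquad \Lambda=\|[\theta]\|=\sqrt{S-1},$$
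with $u=0$ if $\hat\theta=0$. Reject if $\max(\hat R,W)\ge\Lambda/12$.

Given $X'$, the variance of $W$ is $O(1)$. If $X_i''$ has mean $t$, then $E[X_i'']$ (clipped) has the sign of $t$ and modulus between $|[t]|/3$ and $|[t]|$. This holds because it is odd and increasing in $t$, is bounded by $\lambda$, and has derivative in $[1/3,1]$ for $|t|\le\lambda$.

*At $\theta$ or any permutation of it.* If the ball covers and $\hat R<\Lambda/12$, then $\|u-[\theta]/\Lambda\|\le1/6$. The conditional mean of $W$ is then at least $\Lambda/3-\Lambda/6$. So the test rejects with probability at least $1-\alpha-O(1/\Lambda^2)\ge1/2$.

*At any $\theta'$ with $S(\theta')\lesssim B+n^{-c}S$.* Here $MS(\theta')\lesssim S/C_1$. By (1) and (7), $\hat R<\Lambda/12$ with probability at least $1-\alpha$. The conditional mean of $W$ is at most $\sqrt{S(\theta')}\le\Lambda/24$. So the test rejects with probability at most $\alpha+O(1/\Lambda^2)<\alpha_0$.

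This contradicts Proposition 3. Theorems 2 and 1 are proved. ∎

## 6. Proof of Theorem 3

By rescaling, $\sigma^*$ is proportional to $\sqrt\rho$ for both classes. So critical values exist. It suffices to prove $\sigma^*\ge1$ just above each claimed upper bound and $\sigma^*\le1$ just below each claimed lower bound. In this section $\|g\|_\phi^2=\int g^2\phi$.

**Lemma 4.** *Either class has $\sigma^*\ge1$ if there are even functions $g=g_n$ with the following properties, uniformly over the class. The function $G=g*\phi$ satisfies $G\le C$ on $\mathbb R$ and $G\ge c$ at the nonzero $\theta_i$, and*
$$n\|g\|_\phi^2+k\max_{\theta_i\ne0}Eg^2(\theta_i+Z)+\|g\|_\infty^2=o(k^2).$$

*Proof.* By Cauchy–Schwarz, $|G(t)|+|G''(t)|\lesssim(1+t^2)e^{t^2/2}n^{1/2-\beta}$. So we may subtract $G(0)=o(1)$ from $g$, keeping the hypotheses. Also $|G''|\le\lambda^{-2}$ for $|t|\le c\lambda$. Since $G$ is even, it follows that $G\le C\psi/\lambda^2$ everywhere.

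If $H(\mu_\theta*\phi,\nu*\phi)\le A$, then
$$\Big|\int G\,d(\mu_\theta-\nu)\Big|\le2A\|g\|_{L^2(\mu_\theta*\phi)}+A^2\|g\|_\infty=o(k).$$
Hence $S(\nu)\gtrsim k\lambda^2\gtrsim S(\theta)$. ∎

### 6.1 The flat class

*Lower bound.* Take $k$ coordinates equal to $a$, and $\nu=(n-k)\delta_0$. Then
$$H^2(\mu_\theta*\phi,\nu*\phi)\lesssim\int\min\Big\{k\phi(x-a),\frac{k^2\phi^2(x-a)}{n\phi(x)}\Big\}dx .$$
This is at most $n^{1-2\beta+2\rho}$. For $\frac14<\rho<1$, splitting at $\sqrt2\lambda$ also bounds it by $n^\chi+n^{2\chi}$, where $\chi=1-\beta-(1-\sqrt\rho)^2$. So it tends to zero for $\rho$ just below $\rho_{\rm det}$. Then $D_{1,1}(\theta)=1$, and $\sigma^*\le1$ because $D_{\sigma,A}$ is nonincreasing in $\sigma$.

*Upper bound.* We use two thresholds, an idea from [10]. If $\rho>\rho_{\rm det}$, there are $u_1<u_2<1-\beta$, both near $\min(\rho,1-\beta)$, with
$$(\sqrt\rho+\sqrt{u_j})^2-2u_j>2\beta-1.$$
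Put $d_j=\sqrt{2u_j}\lambda$, $g_j(x)=1\{x>a+d_j\}/\bar\Phi(d_j)$ and $G_j=g_j*\phi$. Then $G_j(a)=1$.

The ratio $G_2/G_1$ is increasing, because the normal hazard rate is. It exceeds 2 at $a+C/\lambda$, where $G_1\lesssim1$. Hence $2G_1-G_2\le C$ everywhere. Lemma 4 applies to $g(x)=(2g_1-g_2)(|x|)$: we have $G(\pm a)=1+o(1)$, and the conditions on $u_j$ give the moment bound.

### 6.2 The beta-min class: lower bound

Let $\rho_0/2<\rho<\rho_0$ and $a_0=\sqrt{2\rho_0}\lambda$, so that $e^{\pi a_0^2/8}=n^{\beta-1/2}$. We claim that, for $g\in L^2(\phi)$ and $G=g*\phi$,
$$|G(a)|\le\varepsilon\Big(\sup_{t\ge a_0}|G(t)|+n^{\beta-1/2}\|g\|_\phi\Big),\qquad \varepsilon=e^{-\int_a^{a_0}\sqrt{a_0^2-t^2}\,dt}\le n^{-c}. \tag{14}$$

Normalize the bracket to 1. The function $G$ is entire, and Cauchy–Schwarz gives $\log|G(z)|\le|z|^2/2-\pi a_0^2/8$. On the domain
$$\mathcal O=\{\operatorname{Re}z>0,\ \operatorname{Re}z^2>a_0^2/2\}\setminus[a_0,\infty)$$
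consider the harmonic function $u(z)=\operatorname{Re}\int_{a_0}^z\sqrt{a_0^2-\zeta^2}\,d\zeta$. It vanishes on the slit. On the bounding hyperbola, $\sqrt{a_0^2-z^2}=\bar z$, so $du=d|z|^2/2$. Evaluating at $a_0/\sqrt2$ shows that $u=|z|^2/2-\pi a_0^2/8$ there.

Thus $\log|G|-u$ is subharmonic, nonpositive on $\partial\mathcal O$, and bounded above by a quadratic in $|z|$. The upper and lower halves of $\mathcal O$ lie in sectors of opening $\pi/4$. By Phragmén–Lindelöf the function is bounded above on each half. The maximum principle then makes it nonpositive on $\mathcal O$. Taking $z=a$ proves (14).

Next put $e_t=\phi(\cdot-t)/\phi$, so that $G(t)=\langle g,e_t\rangle_\phi$. Consider the convex set
$$\Big\{\sum_jc_je_{t_j}+f:\ t_j\ge a_0,\ \sum_j|c_j|\le2\varepsilon,\ \|f\|_\phi\le2\varepsilon n^{\beta-1/2}\Big\},$$
where the sums are finite. It has nonempty interior, and it contains $e_a$, since a separating functional would contradict (14). So there are positive measures $\omega_\pm$ on $[a_0,\infty)$, of mass at most $2\varepsilon$, with
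$$\int\frac{((\delta_a+\omega_--\omega_+)*\phi)^2}{\phi}\le4\varepsilon^2n^{2\beta-1}.$$

Let $z_0=1+\omega_-(\mathbb R)$. Draw the $k$ nonzero coordinates of $\theta$ independently from $(\delta_a+\omega_-)/z_0$, and set $\nu=(n-k)\delta_0+k\omega_+/z_0$. The last display gives $H(E\mu_\theta*\phi,\nu*\phi)=o(1)$.

By Lemma 1 and Markov's inequality, some realization has $H_*(\mu_\theta*\phi,\nu*\phi)\lesssim1$ and only $O(\varepsilon k)$ coordinates above $a$. For it, $B\lesssim n^{-c}S(\theta)$. By Lemma 2(iii), for each $s>1$ there is $A'$ with $\Delta_{s,A'}(\theta)\to\infty$. Thus $\sigma^*\le1$.

### 6.3 The beta-min class: upper bounds

If $\rho>2\beta-1$, Lemma 4 applies to $g=1\{|x|>a\}$. This is the counting threshold of [9].

For the other bound, choose $\rho_1>\rho_0$ and $0<\kappa<1-\beta$ with $\rho>\rho_1+\rho_1^2/(2\kappa)$. Put $b^2=2\rho_1\lambda^2$ and $\Omega^2=\kappa\lambda^2$. Define the entire function
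$$\Psi(v)=\frac1{2\pi i}\int e^{i\varphi(u)}\frac{du}u,\qquad \varphi(u)=\frac{vu-b^2\operatorname{artanh}u}2,$$
where the path is the lower unit semicircle from $-1$ to $1$. On this path $\operatorname{Im}\operatorname{artanh}u=-\pi/4$. Therefore
$$|\Psi(v)|\le e^{|v|/2-\pi b^2/8}\ \text{ always},\qquad |\Psi(v)|\le e^{|\operatorname{Im}v|/2-\pi b^2/8}\ \text{ if }\operatorname{Re}v\le0. \tag{15}$$

*Behaviour on the real line.* Deforming the path to $[-1,1]$ gives, for real $v$,
$$\Psi(v)=\frac12+\frac1\pi\int_0^1\sin\varphi(u)\,\frac{du}u .$$
Since $|\varphi'''|\ge b^2$, van der Corput's lemma bounds $\int e^{i\varphi}du$ over every subinterval by $Cb^{-2/3}$. After integration by parts, the range $u>Tb^{-2/3}$ contributes $O(1/T)$.

For fixed $T$, the remaining integral equals, uniformly in $v$,
$$\int_0^T\sin(yx-x^3/6)\,\frac{dx}x+o(1),\qquad y=(v-b^2)b^{-2/3}/2.$$
This is bounded in $y$. It tends to $\pi/2$ as $y\to\infty$, by the Dirichlet integral and the Riemann–Lebesgue lemma. So $|\Psi|\lesssim1$ on $\mathbb R$, and $\Psi(v)\to1$ uniformly over $v\ge(1+c)b^2$.

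*The function $G$.* Let $v_\pm$ be the two roots of $v(1+v/(4\Omega^2))=z^2$, and put
$$G(z)=\Psi(v_+)+\Psi(v_-).$$
Being symmetric in the roots, $G$ is entire and even. Since $|v_\pm|\le2\Omega|z|+4\Omega^2$, it has exponential type at most $\Omega$.

For real $z$, the roots are real with $v_-\le0\le v_+$. If also $|z|\ge a$, our choice of parameters gives $v_+\ge(1+c)b^2$. Thus $|G|\lesssim1$ on $\mathbb R$, and $G(t)=1+o(1)$ for $|t|\ge a$.

For complex $z$, each root satisfies $|\operatorname{Im}v|\le|z|^2$, because $v(1+\bar v/(4\Omega^2))$ has modulus $|z|^2$ and imaginary part $\operatorname{Im}v$. If $\operatorname{Re}v\ge0$, then also $|v|\le|z|^2$. So (15) gives
$$|G(z)|\le2e^{|z|^2/2-\pi b^2/8}. \tag{16}$$

*The function $g$.* Bernstein's inequality for functions of exponential type gives $|G^{(j)}|\le C\Omega^j$ on $\mathbb R$, and hence $|G(z)|\le Ce^{\Omega|z|}$. Therefore
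$$g=\sum_{j\ge0}\frac{(-1/2)^j}{j!}G^{(2j)}$$
satisfies $g*\phi=G$ and $\|g\|_\infty^2\lesssim e^{\Omega^2}=o(k)$.

Expanding in Hermite polynomials gives the Bargmann identity $\|g\|_\phi^2=\pi^{-1}\int_{\mathbb C}|G(z)|^2e^{-|z|^2}$. Use (16) for $|z|\le4\lambda$ and the exponential-type bound elsewhere. This yields
$$n\|g\|_\phi^2\lesssim\lambda^2n^{1-\pi\rho_1/2}+1=o(k^2),$$
because $\pi\rho_1/2>2\beta-1$. Lemma 4 completes the proof. ∎
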